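\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\N{\mathbb{N}}
\def\E{\mathcal{E}}
\def\inv{\mathrm{inv}}
\def\tr{\operatorname{tr}}

\begin{document}

\title[From $q$-Stirling numbers to $q$-rook numbers]{From $q$-Stirling numbers to $q$-rook numbers: log-concavity from the viewpoint of flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Garsia--Remmel $q$-rook numbers of a Ferrers board are shown to have log-concave coefficients whenever the diagonal lengths of the board satisfy $d_i^2-d_{i-1}d_{i+1}\ge d_i-d_{i+1}$. This covers all boards with concave diagonal lengths. It answers a question of Lewis and Morales up to the term $d_i-d_{i+1}$. A companion result proves the conjecture of Sagan and Swanson that the $q$-Stirling numbers of the first kind are log-concave. Both follow from an identity that expresses the defect of log-concavity as a quadratic form in a flow between two consecutive ranks.
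\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $[k]_q=1+q+\cdots+q^{k-1}$. The $q$-Stirling numbers of the two kinds go back to Carlitz \cite{Ca} and Gould \cite{Go}. They are given by
\begin{align*}
c_q(n,k)&=c_q(n-1,k-1)+[n-1]_q\,c_q(n-1,k),\\
\widetilde S_q(n,k)&=\widetilde S_q(n-1,k-1)+[k]_q\,\widetilde S_q(n-1,k),
\end{align*}
where both equal $1$ for $n=k=0$ and vanish unless $0\le k\le n$. In terms of elementary symmetric polynomials, $c_q(n,k)=e_{n-k}([1]_q,\ldots,[n-1]_q)$. We also put $S_q(n,k)=q^{\binom k2}\widetilde S_q(n,k)$.

Many statistics are distributed according to these polynomials; see Wachs and White \cite{WW} and Chen and Fu \cite{CF}. Our concern is the shape of the distributions. A polynomial $\sum_jL_jq^j$ is \emph{log-concave} if its coefficients are nonnegative, have no internal zeros, and satisfy $L_j^2\ge L_{j-1}L_{j+1}$. Such a polynomial is unimodal. Wachs and White \cite[p.~45]{WW} conjectured that $S_q(n,k)$ is log-concave. Sagan and Swanson \cite[Conjecture~7.4]{SS} conjectured this for both kinds.

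A wider setting is rook theory. The Ferrers board of a partition $\lambda=(\lambda_1,\ldots,\lambda_\ell)$ consists of the cells $(r,s)$ with $1\le r\le\ell$ and $1\le s\le\lambda_r$. Given nonattacking rooks on it, let each rook cancel its own cell, the cells above it and the cells to its left. Let $\inv$ count the uncancelled cells. Garsia and Remmel \cite{GR} defined the $q$-rook number $R_m(\lambda;q)$ as the sum of $q^{\inv}$ over the placements of $m$ rooks. The staircase $(n-1,\ldots,1)$ has $R_{n-k}=S_q(n,k)$.

In 1986 Garsia and Remmel conjectured that every $R_m(\lambda;q)$ is unimodal. Lewis and Morales \cite{LM} disproved this with $R_2((10,9,3,2,1);q)$, and proposed a replacement. Let $d_i(\lambda)$ be the number of cells $(r,s)$ of the board with $r+s=i+1$. These numbers are the coefficients of $R_1(\lambda;q)$. They asked in \cite[Remark~9]{LM} whether
\[
d_i(\lambda)^2-d_{i-1}(\lambda)d_{i+1}(\lambda)\ge0\quad\text{for all }i
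\]
forces every $R_m(\lambda;q)$ to be log-concave, and checked this for $|\lambda|\le75$. Their paper proves log-concavity for $m=\ell$, where $R_m$ is a product of $q$-integers. We prove it for all $m$, under a slightly stronger hypothesis.

\begin{theorem}\label{main-rook}
Suppose that the numbers $d_i=d_i(\lambda)$ satisfy
\begin{equation}\label{margin}
d_i^2-d_{i-1}d_{i+1}\ge d_i-d_{i+1}
\end{equation}
for all $i\ge2$. Then $R_m(\lambda;q)$ is log-concave for every $m$.
\end{theorem}

\begin{corollary}\label{main-concave}
If $d_{i-1}(\lambda)+d_{i+1}(\lambda)\le2d_i(\lambda)$ whenever $d_{i+1}(\lambda)>0$, then every $R_m(\lambda;q)$ is log-concave.
\end{corollary}

Rectangles, trapezoids and staircases are among these boards. In particular, the conjecture of Wachs and White is one case of Corollary~\ref{main-concave}. Our second result concerns the first kind.

\begin{theorem}\label{main-first}
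Let $\lambda$ be a partition, and suppose that the numbers $d_i=\#\{r:\lambda_r>i\}$ satisfy \eqref{margin} for all $i\ge1$. Then $e_m([\lambda_1]_q,\ldots,[\lambda_\ell]_q)$ is log-concave for every $m$. In particular, $c_q(n,k)$ is log-concave for all $n$ and $k$.
\end{theorem}

Together these results settle \cite[Conjecture~7.4]{SS}. The inversion number has generating function $q^{n-k}c_q(n,k)$ on the permutations of $n$ letters with $k$ left-to-right maxima. Combining this with \cite[Corollary~1.5]{CF}, we obtain the following.

\begin{corollary}
The inversion number has a log-concave distribution on the permutations of $n$ letters with a given number of left-to-right maxima. So do $\mathrm{MAJ}$ and $\mathrm{BAST}$ on the $1\underline{32}$-avoiding permutations of $n$ letters with a given number of descents.
\end{corollary}

Theorems~\ref{main-rook} and \ref{main-first} are instances of one statement.

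\begin{Def}
Let $m\ge1$. A finitely supported sequence $d_0,d_1,\ldots$ of nonnegative integers is \emph{$m$-admissible} if there is $K\ge0$ with the following properties.
\begin{itemize}
\item Either $K=0$ and $d_0\ge m$, or $K\ge1$ and $d_a=m+a$ for $0\le a\le K$.
\item We have $d_K\ge d_{K+1}\ge\cdots$, and \eqref{margin} holds for all $i>K$.
\end{itemize}
For $y\in\N^m$ with sorted coordinates $y_{[1]}\ge\cdots\ge y_{[m]}$, put $|y|=\sum_l y_l$ and
\[
W(y)=\prod_{t=1}^m\bigl(d_{y_{[t]}}-t+1\bigr).
\]
\end{Def}

\begin{theorem}\label{main-W}
For every $m$-admissible sequence, $\sum_{y\in\N^m}W(y)q^{|y|}$ is log-concave.
\end{theorem}

The proof starts from a discrete analogue of the Bochner-type formula behind the $L^2$ proofs of Pr\'ekopa's theorem \cite{BL,CE}. If the local quadratic forms in this formula were all nonnegative, the argument would resemble those for Lorentzian polynomials \cite{BH} and combinatorial atlases \cite{CP}. Here they are not, and the main work is to offset their negative part by the gradient term.

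Section~\ref{sec:pre} reduces the results above to Theorem~\ref{main-W}. Section~\ref{sec:flow} proves the flow identity and splits it into a descending and an ascending part. These are shown to be nonnegative in Sections~\ref{sec:desc} and \ref{sec:asc}, respectively. Theorem~\ref{main-first} needs only the former. Some open cases are recorded in the last section.

\section{Preliminaries}\label{sec:pre}

Fix an $m$-admissible sequence and put $\delta_a=d_a-d_{a+1}$. Condition \eqref{margin} at $i=a+1$ reads
\begin{equation}\label{margin2}
(d_a-1)\,\delta_{a+1}\ge d_{a+1}\,\delta_a\qquad(a\ge K).
\end{equation}
Let $Y=\{y\in\N^m:W(y)\ne0\}$, $Y_j=\{y\in Y:|y|=j\}$ and $L_j=\sum_{y\in Y_j}W(y)$. The unit vectors are written $\mathbf e_l$, and $W=0$ outside $\N^m$.

\begin{lemma}\label{lem-support}
For $1\le t\le m$ let $k_t=\max\{a:d_a\ge t\}$, and let $J=\sum_t k_t$. Then $W\ge0$, and $y\in Y$ if and only if $y_{[t]}\le k_t$ for all $t$. For $1\le j<J$, the bipartite graph on $Y_{j-1}\cup Y_j$ with edges $\{y,y+\mathbf e_l\}$ is connected.
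\end{lemma}

\begin{proof}
We have $d_a\ge t$ exactly for $0\le a\le k_t$. So all factors of $W(y)$ are positive if $y_{[t]}\le k_t$ for all $t$. Otherwise, the factor indexed by the least $t$ with $y_{[t]}>k_t$ is zero.

Thus $Y$ is the union of the boxes whose top corners are the rearrangements of $(k_1,\ldots,k_m)$. Inside one box the graph is connected. Next, $k_t-k_{t+1}\le1$, since otherwise $a=k_{t+1}$ would have $\delta_a>0=\delta_{a+1}$ and $d_{a+1}>0$, against \eqref{margin2}. Hence two boxes that differ by exchanging $k_t$ and $k_{t+1}$ share a point of rank $j$. These exchanges connect all the boxes.
\end{proof}

In particular, $L_j>0$ exactly for $0\le j\le J$. For $y\in Y$ and a \emph{site} $a\ge0$, put
\[
n_a=\#\{l:y_l=a\},\quad f_a=d_a-\#\{l:y_l>a\},\quad w_a=\delta_a/f_a,\quad r_a=1-w_a,
\]
the last two when $f_a>0$. Then $f_a\ge n_a$, $f_{a+1}=f_a-\delta_a+n_{a+1}$, and
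\begin{equation}\label{ratio}
W(y+\mathbf e_l)=r_aW(y)\qquad\text{if }y_l=a.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main-first} from Theorem~\ref{main-W}]
We may assume $1\le m\le\ell$. The polynomial $m!\,e_m([\lambda_1]_q,\ldots,[\lambda_\ell]_q)$ is the sum of $q^{|y|}$ over the pairs $(y,\iota)$ in which $\iota$ is an injection from $\{1,\ldots,m\}$ to $\{1,\ldots,\ell\}$ and $0\le y_l<\lambda_{\iota(l)}$. Given $y$, choose the values of $\iota$ from the largest coordinate downward. There are $W(y)$ ways, so Theorem~\ref{main-W} applies with $K=0$. For $c_q(n,k)$ we have $d_i=\max(n-1-i,0)$, which satisfies \eqref{margin}.
\end{proof}

\begin{lemma}\label{lem-rook}
Let $m\ge1$ and $R_m(\lambda;q)\ne0$, and form $W$ from $d_a=d_{a+m}(\lambda)$. Then
\[
m!\,R_m(\lambda;q)=q^{|\lambda|-\binom{m+1}2}\sum_{y\in\N^m}W(y)q^{-|y|}.
\]
\end{lemma}

\begin{proof}
Put $p=1/q$, $\mu_0=d_0-m+1$ and $\mu_a=d_a-d_{a-1}$ for $a\ge1$. We claim that, as power series in $p$,
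\begin{equation}\label{lists}
\sum_yW(y)p^{|y|}=m!\,[t^m]\prod_{a\ge0}\Bigl(1-\frac{tp^a}{1-p}\Bigr)^{-\mu_a}.
\end{equation}
Each coefficient is a polynomial in the $\mu_a$, so we may assume $\mu_a\in\N$. The right side then counts the distributions of $m$ labeled balls into ordered lists, with $\mu_a$ lists of type $a$. Each ball in a list of type $a$ also receives a height $y_l\ge a$, of weight $p^{y_l}$. Given $y$, insert the balls in increasing order of height. The $s$-th highest ball has $(d_{y_{[s]}}-m+1)+(m-s)$ available positions, which proves \eqref{lists}.

Since $R_m\ne0$, we have $r+\lambda_r>m$ for all $r$, and $d_i(\lambda)=i$ for $i\le m$. Row $r$ meets the diagonals $r,\ldots,r+\lambda_r-1$. So the coefficient on the right of \eqref{lists} is $(1-p)^{-m}p^{-m^2}H$, where
\[
H=[t^m]\,\prod_{r=1}^\ell(1-tp^{r+\lambda_r})\Big/\prod_{r=m}^\ell(1-tp^r).
\]
The factorization theorem of Garsia and Remmel \cite{GR} states that
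\[
\sum_kR_k(\lambda;q)\prod_{r=k+1}^{\ell}[x-\ell+r]_q=\prod_{r=1}^\ell[x-\ell+r+\lambda_r]_q .
\]
With $X=q^{x-\ell}$ it becomes
\[
\sum_kR_k(\lambda;q)(q-1)^kq^{-\binom{k+1}2}\prod_{r=k+1}^\ell(X-p^r)=q^{|\lambda|}\prod_{r=1}^\ell(X-p^{r+\lambda_r}).
\]
Divide by $\prod_{r=m}^\ell(X-p^r)$ and take the coefficient of $X^{-1}$ at infinity. This gives $R_m(q-1)^mq^{-\binom{m+1}2}=q^{|\lambda|}H$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-rook} and Corollary~\ref{main-concave} from Theorem~\ref{main-W}]
The sequence $d_i(\lambda)$ begins $1,2,\ldots,s$ and is weakly decreasing from then on \cite[proof of Proposition~2]{LM}. If $m\ge1$ and $R_m\ne0$, then $m\le s$. The sequence in Lemma~\ref{lem-rook} is therefore $m$-admissible with $K=s-m$, which proves the theorem.

For the corollary, rewrite \eqref{margin} as
\[
(d_{i-1}-1)(d_i-d_{i+1})\ge d_i(d_{i-1}-d_i).
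\]
This is clear if $d_{i+1}=0$ or $i=s$, or if $i>s$ and $d_{i-1}=d_i$. It is also clear for $i<s$. In the remaining case $d_{i-1}-1\ge d_i$, and it follows from concavity.
\end{proof}

For $s,t\ge0$ we write $s\odot t=st/(s+t)$, with $0\odot0=0$. This is the conductance of two edges in series. It is associative and increasing in each argument, and for $s>0$ we have
\begin{gather*}
\min_\kappa\bigl(s(\varphi-\kappa)^2+t(\kappa-\psi)^2\bigr)=(s\odot t)(\varphi-\psi)^2,\\
s\odot t\ge t-t^2/s,\qquad (s-\sigma)\odot t\ge s\odot t-\sigma\quad(0\le\sigma\le s).
\end{gather*}

\section{A flow identity}\label{sec:flow}

From now on we fix $1\le j<J$. Give the edge $\{y,z\}$ of the graph in Lemma~\ref{lem-support}, with $z\in Y_j$, the conductance $W(z)$. Since the graph is connected, there are potentials $\Phi$ on $Y_j$ and $\Psi$ on $Y_{j-1}$ such that the differences $v_l(y)=\Phi(y+\mathbf e_l)-\Psi(y)$ satisfy
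\begin{equation}\label{flow}
\sum_{l}v_l(z-\mathbf e_l)=1,\qquad \sum_lW(y+\mathbf e_l)v_l(y)=\frac{L_j}{L_{j-1}}W(y)
\end{equation}
for all $z\in Y_j$ and $y\in Y_{j-1}$. Here $v_l(y)=0$ unless both $y$ and $y+\mathbf e_l$ lie in $Y$. Indeed, after the first equation is multiplied by $W(z)$, this is Poisson's equation with equal total source and sink.

The solution $v$ is unique, and hence invariant under permutations of the coordinates. We may thus write $v_l(y)=\varphi_a(y)$ when $y_l=a$. A site $a$ is \emph{active} in $y$ if $n_a\ge1$ and $r_a>0$; at other sites we put $\varphi_a(y)=0$. For $z\in Y_j$ and $1\le l\le m$, let
\[
\E_l(z)=\min_\kappa\sum_{i:\ z_i\ge1\text{ or }i=l}\bigl(v_l(z-\mathbf e_i)-\kappa\bigr)^2 .
\]

\begin{proposition}\label{prop-identity}
We have
\[
\frac{L_j^2}{L_{j-1}}-L_{j+1}=\sum_{y\in Y_{j-1}}W(y)\sum_{a\text{ active}}U_a\varphi_a^2+\sum_{z\in Y_j}\sum_lW(z+\mathbf e_l)\E_l(z),
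\]
where
\[
U_a=n_ar_a\Bigl(\frac{(n_a-1)w_a}{f_a-1}+w_{a+1}-w_a\Bigr),
\]
and the fraction is read as $0$ when $n_a=1$.
\end{proposition}

\begin{proof}
For $\zeta\in Y_{j+1}$ consider the matrix $V_{li}=v_l(\zeta-\mathbf e_l-\mathbf e_i)$, indexed by the nonzero coordinates of $\zeta$. Its column sums are $1$ by \eqref{flow}. Moreover, $V_{li}=\Phi(\zeta-\mathbf e_i)-\Psi_{li}$ for a symmetric matrix $(\Psi_{li})$. When $\zeta_l=1$, we arrange this by taking $\Psi_{ll}=\Phi(\zeta-\mathbf e_l)$.

Let $\Pi$ be the orthogonal projection onto the vectors with sum zero. Then $V$ preserves the image of $\Pi$ and acts on it as the symmetric operator $-\Pi(\Psi_{li})\Pi$. On the quotient it acts as $1$. Hence
\[
\tr V^2=1+\|V\Pi\|^2=1+\sum_{l:\ \zeta_l\ge1}\E_l(\zeta-\mathbf e_l),
\]
where the norm is the Frobenius norm. Multiplying by $W(\zeta)$ and summing gives
\[
\sum_y\sum_{l,i}W(y+\mathbf e_l+\mathbf e_i)v_l(y)v_i(y)=L_{j+1}+\sum_z\sum_lW(z+\mathbf e_l)\E_l(z).
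\]
The second equation in \eqref{flow} gives
\[
\sum_y\sum_{l,i}\frac{W(y+\mathbf e_l)W(y+\mathbf e_i)}{W(y)}v_l(y)v_i(y)=\frac{L_j^2}{L_{j-1}}.
\]
Subtract the first identity from the second, and use \eqref{ratio}. The terms with $y_l\ne y_i$ cancel. A pair $l\ne i$ with $y_l=y_i=a$ contributes $W(y)r_aw_a\varphi_a^2/(f_a-1)$. A term with $l=i$ and $y_l=a$ contributes $W(y)r_a(r_a-r_{a+1})\varphi_a^2$.
\end{proof}

\begin{example}
For $c_q(4,2)=3+4q+3q^2+q^3$ we have $m=2$, $d=(3,2,1)$ and $(L_0,L_1,L_2)=(6,8,6)$. At $j=1$ the proposition reads $\frac{64}6-6=\frac83+2$.
\end{example}

Let $\mathcal D$, the \emph{descending part}, collect the terms of Proposition~\ref{prop-identity} with $a\ge K$ and those with $z_l>K$. Let $\mathcal A$, the \emph{ascending part}, collect those with $a<K$ and those with $z_l<K$. The terms with $z_l=K$ are nonnegative. Theorem~\ref{main-W} will therefore follow once we show that $\mathcal D\ge0$ and $\mathcal A\ge0$.

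\section{The descending part}\label{sec:desc}

We group $\mathcal D$ by the points $y\in Y_{j-1}$. Let $a\ge K$ be active in $y$. Write $n,f,\delta,w,r$ for the data at $a$, and use primes for the data at $a+1$.

Suppose $y_l=a$. In $\E_l(y+\mathbf e_l)$, keep the index $l$ and the $n'$ indices $i$ with $y_i=a+1$. They carry the values $\varphi_a(y)$ and $\varphi_{a+1}(y)$, respectively. The weight of this term is $rr'W(y)$. Hence
\[
\mathcal D\ge\sum_yW(y)\sum_{a\ge K\text{ active}}P_a,\qquad P_a=U_a\varphi_a^2+nrr'(1\odot n')(\varphi_a-\varphi_{a+1})^2 .
\]
Put $\tau_a=0$ at inactive sites. At active sites put
\[
\tau_a=c\,nr\,\frac{(n-1)w}{f-1},\qquad
c=\begin{cases}1/2&\text{if }n\ne2,\\ f^2/(2f^2-2)&\text{if }n=2<f,\\ 0&\text{if }n=f=2.\end{cases}
\]
We aim at the telescoping inequality
\begin{equation}\label{tele}
P_a+\tau_{a+1}\varphi_{a+1}^2\ge\tau_a\varphi_a^2 .
\end{equation}
Minimizing over $\varphi_{a+1}$, we see that it follows from
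\begin{equation}\label{tele2}
(1-c)\frac{(n-1)w}{f-1}+w'-w+r'S\ge0,
\end{equation}
where
\[
S=1\odot n'\odot T,\qquad T=\frac{c'n'(n'-1)w'}{nr(f'-1)},
\]
and $S=0$ if $n'\le1$.

If $\delta=0$, then \eqref{tele2} is clear. Let $\delta\ge1$, and let $E$ be the number of coordinates of $y$ exceeding $a+1$. From \eqref{margin2} and $d_{a+1}\le d_a-1$ we get
\begin{equation}\label{wprime}
w'=\frac{\delta'}{d_{a+1}-E}\ge\frac{\delta}{d_a-1-E}=\frac\delta F,\qquad\text{where }F=f+n'-1 .
\end{equation}
Since $S<1$ and $S$ increases with $w'$, the expression $w'+(1-w')S$ increases with $w'$. So it suffices to check \eqref{tele2} at $w'=\delta/F$.

Call $a$ \emph{exceptional} if $n=1$, $f=2$, $\delta=1$ and $n'\ge2$.

\begin{lemma}\label{lem-desc}
Inequality \eqref{tele2} holds at every active site that is not exceptional.
\end{lemma}

\begin{proof}
Let $1\le\delta\le f-1$. If $n'\le1$, then $w'\ge w$ by \eqref{wprime}. So let $u=n'-1\ge1$. We have $f'-1=F-\delta\ge n'$. Hence $c'\ge1/2$, and $c'\ge F^2/(2F^2-2)$ if $n'=2$. We replace $c'$ by one of these lower bounds, which do not depend on $\delta$. At $w'=\delta/F$, inequality \eqref{tele2} becomes $(1-s)H(\delta)\le1$, where
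\[
s=\frac{(1-c)(n-1)F}{(f-1)u},\qquad H(\delta)=\frac{\delta\,u(u+2)}{f(F-\delta)n'}+\frac{n(f-\delta)F}{c'f^2n'} .
\]
If $n=f=2$, then $s>1$. We may therefore assume $f\ge3$ and $s<1$. Since $H$ is convex, only $\delta=f-1$ and $\delta=1$ need to be checked.

\smallskip\noindent\emph{Case I: $\delta=f-1$.} Here
\[
H\le\Bigl(1-\frac1f\Bigr)\Bigl(1-\frac1{n'^2}\Bigr)+\frac{2nF}{f^2n'}.
\]
If $n=1$, this gives
\[
f^2(H-1)\le2-f+(f-1)\Bigl(\frac2{n'}-\frac f{n'^2}\Bigr)\le 2-f+\frac{f-1}f<0.
\]
If $n\ge2$, then $1-c\ge7/16$, and so $H\le(1-1/f)(1+10s/f)$. The product $(1-s)(1+10s/f)$ is at most $1$ for $f\ge10$. For $3\le f\le10$ it is at most $1+(10-f)^2/(40f)\le f/(f-1)$.

\smallskip\noindent\emph{Case II: $\delta=1$ and $n=1$.} If $n'=2$, then $H=3/(2f^2)+(f^2-1)/(2c'f^2)$. So $H\le1$ amounts to $c'\ge(f^2-1)/(2f^2-3)$. This holds because $F^2-1=f^2+2f\le2f^2-3$. If $n'\ge3$, then $F-1\ge u+2$, and so
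\[
f^2n'(1-H)\ge n'(f-1)(f-2)-2(f-1)^2+f\ge(f-2)^2 .
\]

\smallskip\noindent\emph{Case III: $\delta=1$ and $n\ge2$.} Take $c'=1/2$ and multiply by $f^2n'u$. The claim becomes
\begin{equation}\label{Zineq}
Z-(2c-1)n(n-1)F^2\ge(1-s)\frac{u^2(u+2)f}{F-1},
\end{equation}
where $Z=u(u+1)f^2-2nu(f-1)F+n(n-1)F^2$. The right side of \eqref{Zineq} is at most $u^2(u+2)$. It is also at most $u^2f-u^2fs$. With $k=u-n$ we have the identities
\begin{align}
Z&=k(k+1)F^2-2u(u+1)kF+u^3(u+1)\label{Z1}\\
&=(kF-u^2)^2+kF(f-u)+u^3.\label{Z2}
\end{align}

Let $n\ge3$, so that $c=1/2$. If $k\le0$, then \eqref{Z1} gives $Z\ge u^2(u+2)$. If $k\ge1$ and $f\ge2u$, then \eqref{Z2} gives $Z\ge f^2-u^2+u^3\ge u^2(u+2)$. If $f\le2u$, completing the square in \eqref{Z2} gives $Z\ge u^2f-(f-u)^2/4$, while $u^2fs\ge uF\ge(f-u)^2/4$.

Let $n=2$. The left side of \eqref{Zineq} is $Z-2F^2/(f^2-1)$. For $u=1$ it is at least $3F+2>3$, and for $u=2$ it is at least $24-25/4>16$. For $u\ge3$ we use $u^2fs\ge uF/2$ and the factorization of $Z-u^2f$. It then suffices to show
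\[
\bigl((f-2)u-2f\bigr)\bigl((f-3)u-f\bigr)+F\Bigl(\frac u2-\frac{2F}{f^2-1}\Bigr)\ge0 .
\]
For $f=3$ the left side is $(u^2-12u+63)/4>0$. For $f\ge4$ the first product is at least $-1$, and the second term is at least $7(3/2-14/15)>1$.
\end{proof}

Now let $a$ be exceptional. Put $N=n_{a+1}\ge2$ and $M=n_{a+2}$. Then $f'=N+1$, $nr=w=1/2$ and $\tau_a=0$. Also $\delta'\ge1$ by \eqref{wprime}, and $T\ge(N-1)w'$. There are three cases.

\smallskip\noindent\emph{Case 1: $\delta'\ge2$.} It suffices to check \eqref{tele2} at $w'=2/(N+1)$. There
\[
S\ge\frac{2N(N-1)}{(N+1)(3N-2)}\ge\frac{2(N-1)}{3(N+1)}\ge\frac{N-3}{2(N-1)},
\]
and the last bound is what \eqref{tele2} requires.

\smallskip
In the other two cases $\delta'=1$. Then $r'=N/(N+1)$, which we call $\rho$, and \eqref{tele2} asks for $S\ge(N-1)/(2N)$.

\smallskip\noindent\emph{Case 2: $\delta'=1$ and $M\le2N-4$.} We redefine $\tau_{a+1}$ as
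\[
\tau^*=\frac{\rho^2}2-\frac{\rho^2}{N^2+1}.
\]
This makes $T=N(N-1)/(N^2+1)$ and $S=(N-1)/(2N)$, so \eqref{tele} holds at $a$. It remains to prove \eqref{tele} at $a+1$ with the new value.

Put $\rho''=M/(N+M)\le2/3$. Apply \eqref{wprime} and the monotonicity above at the site $a+1$. We find that \eqref{tele} holds there with $\tau_{a+1}$ replaced by
\[
\rho(\rho-\rho'')+C\odot\tau'',\qquad \tau''=\frac{M(M-1)}{2(N+M)^2},
\]
where
\[
C=\frac{N^2}{N+1}\cdot\frac{N+M-1}{N+M}\cdot\frac M{M+1}.
\]
For $N=2$ we have $M=0$, and the value is $\rho^2>\tau^*$. Let $N\ge3$. Then $\rho''^2/2-1/(8N)\le\tau''\le2/9$, and $C\ge2N/5$ whenever $\tau''\ne0$. Also
\[
\rho-\rho''\ge\frac N{3N-4}-\frac1{N+1}\ge\frac27 .
\]
Using $C\odot\tau''\ge\tau''-\tau''^2/C$, the value is at least
\[
\frac{\rho^2}2+\frac{(\rho-\rho'')^2}2-\frac1{4N}\ge\frac{\rho^2}2+\frac2{49}-\frac1{4N}.
\]
This is at least $\tau^*$, because
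\[
\frac2{49}+\frac{\rho^2}{N^2+1}\ge\frac2{49}+\frac1{2N^2}\ge\frac2{7N}.
\]

\smallskip\noindent\emph{Case 3: $\delta'=1$ and $M\ge2N-3$.} Let $y_l=a$ and $z=y+\mathbf e_l$. In $\E_l(z)$ we also keep the $M$ indices $p$ with $z_p=a+2$. They carry the common value $\psi=\varphi_{a+1}(\hat y)$, where $\hat y=z-\mathbf e_p$. For each such $p$ we add the term
\begin{equation}\label{loan}
W(z+\mathbf e_l)\,\frac{\psi^2}{2N(N+2)},
\end{equation}
which will be repaid below. Let $P_a$ now denote the enlarged expression.

Put $k=(N-1)/(N+1)\le T$. Minimizing over $\varphi_{a+1}$ and $\psi$, we see that $S$ is replaced by a number that is at least
\[
1\odot\Bigl(N\odot k+\frac M{2N^2+4N+1}\Bigr).
\]
The expression in parentheses is at least $k$. Indeed $k-N\odot k=k^2/(N+k)$, and
\[
(2N^2+4N+1)\frac{k^2}{N+k}=\Bigl(2+\frac3{N^2+2N-1}\Bigr)\frac{(N-1)^2}{N+1}\le2N-3 .
\]
Since $1\odot k=(N-1)/(2N)$, inequality \eqref{tele} holds.

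\begin{proposition}\label{prop-D}
We have $\mathcal D\ge0$.
\end{proposition}

\begin{proof}
Sum \eqref{tele} over all $y$ and all active $a\ge K$. This shows that $\mathcal D$, plus all the terms \eqref{loan}, is at least the sum of $W(y)\tau_a\varphi_a^2$ over the pairs $(y,a)$ with $a>K$ and $a-1$ inactive.

Consider a point $\hat y$ arising in Case 3. Its site $a$ is empty, and its site $a+1$ has $n=f=N+2$ and $\delta=1$. So the sum just mentioned contains
\[
W(\hat y)\,\frac{N+1}{2(N+2)}\,\psi^2 .
\]
The pair $(\hat y,a+1)$ arises from at most $(N+2)(N+1)$ choices of $(l,p)$. For each of them, $W(z+\mathbf e_l)=W(\hat y)N/(N+2)$ by \eqref{ratio}. The corresponding terms \eqref{loan} therefore add up to at most the displayed quantity.
\end{proof}

This proves Theorem~\ref{main-W} for $K=0$, and with it Theorem~\ref{main-first}.

\section{The ascending part}\label{sec:asc}

Let $K\ge1$. For $a<K$ we have $\delta_a=-1$ and $f_a=a+n_0+\cdots+n_a$. This time we group the terms by the points $z\in Y_j$. Put
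\[
\nu_a=\#\{l:z_l=a\},\qquad b_a=a+1+\nu_0+\cdots+\nu_a,\qquad x_a=\nu_{a+1}/b_a .
\]
For $a\ge1$ let $\rho_a=\nu_a/(b_a-1)=x_{a-1}/(1+x_{a-1})$, and let $\rho_0=\min(\nu_0,1)$. Let $\chi_a=v_l(z-\mathbf e_l)$ for any $l$ with $z_l=a+1$, and $\chi_a=0$ if there is no such $l$.

The point $y=z-\mathbf e_l$ has $n_a=\nu_a+1$ and $f_a=b_a$. If $a+1<K$, it also has $f_{a+1}=b_{a+1}-1$. So the terms $U_a\varphi_a^2$ contribute $W(z)(\rho_{a+1}-\rho_a)x_a\chi_a^2$ when $a+1<K$. When $a+1=K$, they contribute at least $W(z)(1-\rho_a)x_a\chi_a^2$, since $w_K\ge0$.

If $1\le z_l=a<K$, we keep in $\E_l(z)$ the index $l$ and the indices $i$ with $z_i=a+1$. They carry the values $\chi_{a-1}$ and $\chi_a$. Altogether,
\begin{equation}\label{Asplit}
\mathcal A\ge\sum_zW(z)Q(z)+\sum_z\sum_{l:\,z_l=0}W(z+\mathbf e_l)\E_l(z),
\end{equation}
where
\begin{align*}
Q(z)&=-\rho_0x_0\chi_0^2+\sum_{a=1}^{K-1}Q_a+x_{K-1}\chi_{K-1}^2,\\
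Q_a&=\rho_ax_{a-1}\chi_{a-1}^2-\rho_ax_a\chi_a^2+\rho_ab_a(1\odot\nu_{a+1})(\chi_{a-1}-\chi_a)^2 .
\end{align*}

\subsection{A lower bound for $Q(z)$}
For $x\ge0$ write $\rho=x/(1+x)$ and
\[
G(x)=\log(1+x)-\rho=\int_0^x\frac{t\,dt}{(1+t)^2}=\sum_{i\ge2}\frac{\rho^i}i .
\]
Then $G$ increases, $G(x)/x^2$ decreases, and
\begin{equation}\label{Gbounds}
G\le\rho x\Bigl(\frac12-\frac\rho6-\frac{\rho^2}{12}\Bigr),\qquad G\le\frac x4,\qquad G\le\frac{1+x}6,\qquad G^2\le\frac x4 .
\end{equation}
The first bound comes from the series, and the second from $G'\le1/4$. The maximum of $G/(1+x)$ occurs where $G=\rho$, which forces $x>3.8$, and it equals $x/(1+x)^2$ there. The maximum of $G^2/x$ occurs where $G=2\rho^2$, which forces $x>12$, and it equals $4x^3/(1+x)^4$ there. This gives the last two bounds.

For integers $\beta\ge1$ and $\nu\ge0$, define $\tau(1,\nu)=0$ and
\[
\tau(\beta,\nu)=x-\omega\log(1+x/\omega),\qquad x=\frac\nu\beta,\quad\omega=\frac\beta{\beta-1}\qquad(\beta\ge2).
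\]
Note that $\tau\ge0$.

\begin{lemma}\label{lem-step}
Let $\beta,\nu,\nu'\ge1$ be integers. Put $x=\nu/\beta$, $b=\beta+\nu+1$, $G=G(x)$ and
\[
A=\rho x-\tau(\beta,\nu),\qquad B=\frac{\rho\nu'}b-\tau(b,\nu'),\qquad C=\rho b\,(1\odot\nu').
\]
Then $A\ge G$, $B\le bG/(b-1)$ and $B\le A\odot C$.
\end{lemma}

\begin{proof}
The maximum of $\log(1+t)-(1-\rho)t$ over $t\ge0$ is $G$, which gives the bound on $B$. If $\beta=1$, then $A=\rho x\ge G$. If $\beta\ge2$, then
\[
A=G+\int_1^\omega G(x/t)\,dt\ge G+G\int_1^\omega\frac{dt}{t^2}=\Bigl(1+\frac1\beta\Bigr)G.
\]
It remains to show $1/B\ge1/A+1/C$ when $B>0$. Note that $\rho(b-1)=\nu$.

\emph{Case I: $\beta=1$.} Since $C\ge\rho b/2$, it suffices to have $G\le\rho x/(2+\rho)$. This follows from \eqref{Gbounds} and $\rho\ge1/2$.

\emph{Case II: $\beta\ge2$ and $\nu'\ge2$.} We have $1/B-1/A\ge\nu/(Gb(\beta+1))$ and $1/C\le3/(2\rho b)$. So it suffices to have $G\le\frac23\rho x\beta/(\beta+1)$. This follows from \eqref{Gbounds} and $\rho\ge1/(\beta+1)$.

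\emph{Case III: $\beta\ge2$, $\nu'=1$ and $\nu\ge2$.} Here $B\le\rho/b$. Hence
\[
\frac1B-\frac1C\ge\frac{b-1}\rho=\frac\nu{\rho^2}\ge\frac1G\ge\frac1A.
\]

\emph{Case IV: $\beta\ge2$ and $\nu=\nu'=1$.} Put $N=\beta+1\ge3$, so that $\rho=1/N$ and $1/C<2$. We use $G\ge\rho^2/2+\rho^3/3$, and $t-\log(1+t)\ge t^2/2-t^3/3$ at $t=N/(N+1)^2$. These give
\[
\frac1A\le\frac{6N^2(N-1)}{3N+2},\qquad\frac1B\ge\frac{6N(N+1)^2}{3N+11}.
\]
The difference of the two bounds is at least $12-1408/(27N+99)>2$.
\end{proof}

\begin{lemma}\label{lem-Q}
If $\nu_0=0$, $\nu_1=0$ or $K=1$, then $Q(z)\ge0$. Otherwise put $\beta=b_0$ and $X=\min_{0\le a<K}x_a$. Then $Q(z)\ge-\Delta\chi_0^2$, where
\[
\Delta=\log(1+x_0)-G(X)+\varepsilon,\qquad\varepsilon=\begin{cases}0.29&\text{if }\beta=2,\\0.18&\text{if }\beta\ge3.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\sigma=G(X)$ and $T_a=\sum_{a<i<K}Q_i+x_{K-1}\chi_{K-1}^2$. We show by downward induction that
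\begin{equation}\label{tail}
T_a\ge\bigl(\tau(b_a,\nu_{a+1})+\sigma\bigr)\chi_a^2 .
\end{equation}
The bound $A\ge G\ge\sigma$ gives the case $a=K-1$. It also gives the step from $a$ to $a-1$ when $\nu_{a+1}=0$. The step is trivial when $\nu_a=0$. In all other cases it requires
\[
(A-\sigma)\chi_{a-1}^2+C(\chi_{a-1}-\chi_a)^2\ge(B-\sigma)\chi_a^2,
\]
with $(\beta,\nu,\nu')=(b_{a-1},\nu_a,\nu_{a+1})$ in Lemma~\ref{lem-step}. This holds because $(A-\sigma)\odot C\ge A\odot C-\sigma\ge B-\sigma$. The first assertion of the lemma follows.

For the second, we treat the step $a=1$ more carefully. Use the notation of Lemma~\ref{lem-step} with $(\beta,\nu,\nu')=(b_0,\nu_1,\nu_2)$. Since $x-\rho x=\rho$, inequality \eqref{tail} gives
\[
Q(z)\ge-\rho\chi_0^2+C(\chi_0-\chi_1)^2-(B-\sigma)\chi_1^2 .
\]
If $\nu_2=0$ or $B\le\sigma$, then $Q(z)\ge-\rho\chi_0^2$, and $\rho\le\Delta$. Otherwise, the bounds $B\le bG/(b-1)$ and $B\le\rho\nu'/b$ give
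\[
\frac{B-\sigma}C\le\theta:=\frac G\nu+\frac1{b^2}\le\frac1{4\beta}+\frac1{(\beta+2)^2}<1 .
\]
Minimizing over $\chi_1$ shows that $Q(z)\ge-\bigl(\rho+(B-\sigma)/(1-\theta)\bigr)\chi_0^2$. Finally,
\[
\rho+\frac{B-\sigma}{1-\theta}\le\log(1+x)-\sigma+\frac{G/(b-1)+G\theta}{1-\theta}.
\]
By \eqref{Gbounds}, the numerator of the last fraction is at most
\[
\frac1{6\beta}+\frac1{4\beta}+\frac1{6\beta(\beta+2)}.
\]
So the fraction is at most $11/39<0.29$ for $\beta=2$, and less than $0.18$ for $\beta\ge3$.
\end{proof}

\subsection{Sharing the boundary terms}
We may now assume $K\ge2$. The loss $\Delta\chi_0^2$ has to be paid by the last sum in \eqref{Asplit}. If $z_l=0$, then the index $l$ carries the value $0$ in $\E_l(z)$. By the Cauchy--Schwarz inequality, for every $t\ge1$,
\begin{equation}\label{dirichlet}
\E_l(z)\ge\frac1{\nu_t+1}\sum_{p:\,z_p=t}v_l(z-\mathbf e_p)^2 .
\end{equation}
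We will use a convex combination of these bounds.

Call $y\in Y_{j-1}$ \emph{heavy} if $n_0\ge2$ and $n_1\ge6$. For such $y$ put $\nu=n_1+1$ and $u^*=(\nu+5)/3$. For real $u\in[3,u^*]$, let $t(u)$ be the least $t\in\{2,\ldots,K\}$ with $n_t+2\le un_{t-1}$, if there is one. Let $\alpha_t(y)$ be $1/\nu$ times the length of the set $\{u:t(u)=t\}$. For $y$ not heavy put $\alpha_t(y)=0$.

For $z\in Y_j$, let $z^t$ be obtained by lowering a coordinate equal to $t$. We omit the values of $t$ with $\nu_t=0$.

\begin{lemma}\label{lem-load}
The sum $\sum_{t=2}^K\alpha_t(z^t)$ is at most $1/2$, and it is $0$ if $\nu_0\le1$.
\end{lemma}

\begin{proof}
The second claim holds because $z^t$ has $n_0=\nu_0$. Let $h=\nu_1$. Then $z^2$ has $\nu=h+2$, and $z^t$ has $\nu=h+1$ for $t\ge3$. If $h\le5$, the sum is at most $1/7$. So let $h\ge6$.

Say that $u$ \emph{selects} $t$ if $t(u)=t$ for $z^t$. Suppose that $u$ selects both $s$ and some $t>s$. Then $u\le(h+6)/3$ and
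\[
R_s:=\frac{\nu_s+1}{\nu_{s-1}+1}\le u<\frac{\nu_s+3}{\nu_{s-1}}=R_s+\frac{R_s+2}{\nu_{s-1}} .
\]
Moreover $\nu_i+3>3\nu_{i-1}$ for $2\le i\le s$, so that $\nu_{s-1}-1\ge3^{s-2}(h-1)$. Thus, for given $s$, these $u$ lie in an interval of length at most $(h+12)/(3^{s-1}(h-1))$. Summing over $s$, and counting each $u$ once more for the last site it selects, we obtain
\[
(h+1)\sum_t\alpha_t(z^t)\le\frac{h-2}3+\frac{h+12}{2(h-1)}\le\frac{h+1}2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop-A}
We have $\mathcal A\ge0$.
\end{proposition}

\begin{proof}
Use \eqref{dirichlet} with the coefficient $\alpha_t(z^t)$ for $2\le t\le K$. For $t=1$, use it with the coefficient $1$ if $\nu_0=1$, and $1/2$ if $\nu_0\ge2$. Lemma~\ref{lem-load} allows this.

Fix $z$ with $\nu_0,\nu_1\ge1$, and write $\beta=\nu_0+1$ and $\nu=\nu_1$. If $z_l=0$, then $W(z+\mathbf e_l)=W(z)\beta/\nu_0$. So the terms with $t=1$ contribute $W(z)\Gamma\chi_0^2$, where
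\[
\Gamma=\frac{2\nu}{\nu+1}\quad(\beta=2),\qquad\Gamma=\frac{\beta\nu}{2(\nu+1)}\quad(\beta\ge3).
\]
For $\nu=1,\ldots,6$ one checks directly that
\[
\log\Bigl(1+\frac\nu2\Bigr)+0.29\le\frac{2\nu}{\nu+1},\qquad\log\Bigl(1+\frac\nu3\Bigr)+0.18\le\frac{3\nu}{2(\nu+1)}.
\]
The first of these also covers $\beta\ge4$. Hence $\Gamma\ge\Delta$ for $\nu\le6$. If $\nu\ge7$ and $X=x_0$, then $\Delta<1.29<21/16\le\Gamma$. It remains to treat $\nu\ge7$ and $X<x_0$.

We regroup the terms with $t\ge2$ by the lower point in \eqref{dirichlet}. Let $y$ be heavy and $y_l=0$. Raising a coordinate from $t-1$ to $t\le K$ increases $W$. So the coefficient of $v_l(y)^2$ is at least
\[
W(y+\mathbf e_l)\sum_t\alpha_t(y)\frac{n_{t-1}}{n_t+2}\ge\frac{W(y+\mathbf e_l)}\nu\int_R^{u^*}\frac{du}u .
\]
Here $R$ is the least $u\in[3,u^*]$ for which $t(u)$ exists, and $R=u^*$ if there is none. Our point $z$ equals $y+\mathbf e_l$ in $\nu$ ways, always with $y$ heavy and $v_l(y)=\chi_0$. It therefore receives the further amount $W(z)\log(u^*/R)\chi_0^2$.

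We claim that
\begin{equation}\label{GX}
G(X)\ge\log R-1.1 .
\end{equation}
This is clear for $R=3$. If $R>3$, then $\nu_2\ge R(\nu-1)-2$, and $\nu_{a+1}\ge R\nu_a-2$ for $2\le a<K$. In particular $\nu_a\ge\nu$ for $1\le a\le K$, and $X>0$. Choose $a\ge1$ with $x_a=X$. Since $b_{a-1}\le\nu_a/X$, we have $\nu_{a+1}=Xb_a\le\nu_a+X\nu_a+X$. Consequently
\[
1+X\ge\frac{\nu_{a+1}+1}{\nu_a+1}\ge R-\frac{2R+1}{\nu+1}\ge R-\frac98,
\]
where the last step uses $R\le(\nu+5)/3$ and $\nu\ge7$. With $\xi=1+X\ge15/8$ we get
\[
G(X)=\log\xi-1+\frac1\xi\ge\log\Bigl(\xi+\frac98\Bigr)-1-\frac1{8\xi},
\]
and \eqref{GX} follows.

By \eqref{GX}, the desired inequality $\Gamma+\log(u^*/R)\ge\Delta$ follows from
\[
\Gamma+\log\frac{\nu+5}3-1.1\ge\log\Bigl(1+\frac\nu\beta\Bigr)+\varepsilon .
\]
For $\beta=2$ and for $\beta\ge4$, this is implied by
\[
\log\frac{\nu+5}{\nu+2}\ge\frac3{\nu+5}\ge\frac2{\nu+1}\qquad\text{and}\qquad\log\frac32<0.61.
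\]
For $\beta=3$ it is implied by $0.22\ge3/(2\nu+2)$. Lemma~\ref{lem-Q} and \eqref{Asplit} now give $\mathcal A\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-W}]
By Lemma~\ref{lem-support}, the numbers $L_j$ are nonnegative and have no internal zeros. For $1\le j<J$, Propositions~\ref{prop-identity}, \ref{prop-D} and \ref{prop-A} give
\[
\frac{L_j^2}{L_{j-1}}-L_{j+1}\ge\mathcal D+\mathcal A\ge0.\qedhere
\]
\end{proof}

\section{Final remarks}\label{sec:conclusion}

Theorem~\ref{main-rook} does not settle the question of Lewis and Morales in full. It leaves open the boards with log-concave diagonal lengths for which
\[
0\le d_i^2-d_{i-1}d_{i+1}<d_i-d_{i+1}
\]
at some $i$. Such a board has three consecutive diagonal lengths that are nearly in geometric progression, such as $4,2,1$. The only estimate that needs \eqref{margin} is \eqref{wprime}. When it fails, the form $\sum_aP_a$ can be indefinite already for $m=2$. An extension of our proof would thus have to use more of the terms $\E_l(z)$.

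Some condition on the diagonals is unavoidable. The non-unimodal example of \cite{LM} has diagonal lengths $1,2,3,4,5,2,2,2,2,2$, and \eqref{margin} fails only at the triple $5,2,2$.

Finally, Sagan and Swanson \cite{SS} also conjectured that the even-indexed and the odd-indexed coefficients of the type $B$ $q$-Stirling numbers each form a log-concave sequence. It would be interesting to know whether a flow between ranks at distance two can prove this.

\end{document}
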